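\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\bfseries\scshape On the shockpeakon inverse problem for the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The inverse spectral problem for the Degasperis--Procesi equation is solved on the real line for any finite superposition of peakons, antipeakons and shockpeakons. We give necessary and sufficient conditions on the Weyl functions, and determinant formulas that remain valid for complex, multiple and resonant eigenvalues. These superpositions are shown to be the only profiles in $L^1\cap BV$ with finitely many eigenvalues. We also determine the closure of the set of characteristic polynomials.
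\end{abstract}

\section{Introduction}
The Degasperis--Procesi (DP) equation \cite{DP,DHH}
\begin{equation}\label{DP}
u_t-u_{xxt}+4uu_x=3u_xu_{xx}+uu_{xxx}
\end{equation}
has discontinuous solutions, and its Cauchy problem is well posed for entropy solutions in $L^1\cap BV$ \cite{CK}. The basic examples are Lundmark's shockpeakons \cite{L},
\begin{equation}\label{profile}
u=\sum_{j=1}^n\bigl(m_j-s_j\sgn(x-x_j)\bigr)e^{-|x-x_j|}.
\end{equation}
Such a sum is a weak solution of \eqref{DP} when
\begin{equation}\label{ODE}
\dot x_j=\overline{u}(x_j),\qquad
\dot m_j=2s_j\overline{u}(x_j)-2m_j\overline{u_x}(x_j),\qquad
\dot s_j=-s_j\overline{u_x}(x_j),
\end{equation}
where a bar denotes the mean of the one-sided limits. The entropy condition is $s_j\ge0$. We call \eqref{profile} a \emph{shockpeakon profile} for arbitrary real $m_j,s_j$, and a \emph{multipeakon} if all $s_j$ vanish. Shocks are created whenever a peakon collides with an antipeakon \cite{L,SZ2}.

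For pure peakons ($m_j>0$, $s_j=0$) the eigenvalues $\lambda_i$ of the associated third order problem are positive and simple, and the inverse problem was solved by Lundmark and Szmigielski \cite{LS}. Mohajer \cite{M} solved it directly on the real line with the Cauchy biorthogonal polynomials of \cite{BGS}, and asked for the formulation and solution of an inverse problem for shockpeakons. Masses of both signs already cause difficulties. The eigenvalues may be complex, multiple or resonant ($\lambda_i+\lambda_j=0$), and the pure peakon formulas have $\lambda_i+\lambda_j$ in their denominators. For multipeakons, Szmigielski and Zhou proved by a recursion that the Weyl functions determine the profile \cite{SZ2}, and they analysed the spectrum for $n=3$ \cite{SZ1}. As far as we know, the range of the spectral map has not been described for signed masses, and no inverse problem with shocks has been solved (see \cite{LS22} and \cite{C} for the state of the subject).

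In this paper the pure peakon assumption is removed and shocks are admitted. Theorem~\ref{main} characterizes the Weyl functions of all profiles \eqref{profile} and recovers $x_j,m_j,s_j$ explicitly. A shock corresponds to a vanishing bimoment determinant, that is, to a degenerate step in the sequence of Cauchy biorthogonal polynomials. This parallels the way in which Eckhardt and Kostenko \cite{EK}, building on the indefinite strings of Krein and Langer, describe collisions of Camassa--Holm peakons by vanishing Hankel determinants. Theorem~\ref{finite} shows that no other profile in $L^1\cap BV$ has a finite spectrum. Theorem~\ref{closure} shows that, up to taking limits, the spectrum is constrained by just two inequalities, and Corollary~\ref{any} that every finite multiset off the imaginary axis is part of a spectrum.

\section{Forward problem}
The spatial half of the Lax pair of \eqref{DP} is \cite{DHH}
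\begin{equation}\label{Lax}
\psi'-\psi'''=z(u-u'')\psi .
\end{equation}
At a jump of $u$ the right side is not defined, so we pass to quasi-derivatives (compare \cite{Bo} for this device in third order equations with distribution coefficients). Put $q=zu$ and
\begin{equation}\label{quasi}
\psi_1=\psi'-q\psi,\qquad \psi_2=\psi''+q\psi'-q'\psi-\tfrac12q^2\psi .
\end{equation}
For smooth $u$, differentiation shows that \eqref{Lax} is equivalent to the following system for $\Psi=(\psi,\psi_1,\psi_2)^T$:
\begin{equation}\label{system}
\Psi'=U(zu)\Psi,\qquad
U(q)=\begin{pmatrix}q&1&0\\-\frac32q^2&-2q&1\\-q^3&1-\frac32q^2&q\end{pmatrix}.
\end{equation}
We take \eqref{system} as the spectral problem for all $u$ in the space $\mathcal X$ of real functions with
\[
\|u\|_{\mathcal X}=\sum_{j\in\mathbb Z}\|u\|_{L^3(j,j+1)}<\infty .
\]
We have $L^1\cap BV\subset\mathcal X\subset L^1\cap L^3$, and $C_c^\infty$ is dense in $\mathcal X$. With $e_{ij}$ the matrix units, write
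\[
D=U(0),\quad E_0=e_{31},\quad E_1=e_{21}-e_{32},\quad E_2=e_{21}+e_{32},\quad \mathbf 1=(1,1,1)^T .
\]

\begin{lemma}\label{jost}
For $u\in\mathcal X$ the system \eqref{system} has a unique solution with $e^{-x}\Psi\to\mathbf 1$ as $x\to-\infty$, and $A(z)=\lim_{x\to+\infty}e^{-x}\psi(x,z)$ exists. The function $e^{-x}\psi$ is continuous in $(x,z,u)\in[-\infty,\infty]\times\mathbb C\times\mathcal X$. The functions $\psi(x,\cdot)$ and $A$ are real entire functions of zero exponential type, and $A(0)=1$.
\end{lemma}
\begin{proof}
The eigenvalues of $D$ are $1,0,-1$, and $D\mathbf 1=\mathbf 1$. In a suitable norm $e^{(D-I)x}$ is therefore a contraction for $x\ge0$, and it tends to a projection onto $\mathbb C\mathbf 1$ as $x\to\infty$. The function $Y=e^{-x}\Psi$ must solve the Volterra equation
\[
Y(x)=\mathbf 1+\int_{-\infty}^xe^{(D-I)(x-y)}\bigl(U(zu(y))-D\bigr)Y(y)\,dy .
\]
Since $U(zu)-D$ is in $L^1$, depends continuously on $u$ and is polynomial in $z$, iteration gives every assertion except the one about the type.

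Write $u=w+c$ with $c\in C_c^\infty$. Then $\psi$ is also the first component of the solution, normalized in the same way, of the system with matrix $U(zw)-z(c-c'')E_0$. For $w\in C_c^\infty$ this follows from \eqref{quasi} with $q=zw$, and for general $w$ by continuity. On a unit interval $J$ put
\[
\kappa=|z|\,\|w\|_{L^3(J)}+\Bigl(|z|\int_J|c-c''|\Bigr)^{1/3}.
\]
The transfer matrix of the new system, in the variable $Y$ and over any subinterval of $J$, has norm at most $e^{K\kappa}$ with an absolute constant $K$. For $\kappa\le1$ this is Gronwall's inequality, because the perturbation of $D$ has integral $O(\kappa)$. For $\kappa>1$, dividing the three components by $1,\kappa,\kappa^2$ gives a coefficient matrix with integral $O(\kappa)$, and undoing the scaling costs a factor $O(\kappa^2)$. Multiplying over all the intervals, we get
\[
|e^{-x}\psi(x,z)|\le K'\exp\bigl(K|z|\,\|w\|_{\mathcal X}+K_c|z|^{1/3}\bigr),
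\]
and $\|w\|_{\mathcal X}$ can be taken arbitrarily small.
\end{proof}

We call $A$ the characteristic function and its zeros, counted with multiplicity, the eigenvalues. By Lemma~\ref{jost}, this is the only definition of $A$ that is continuous on $\mathcal X$ and agrees with \eqref{Lax} on $C_c^\infty$.

\begin{proposition}\label{ineq}
Let $u\in\mathcal X$. For real $y$, the function $e^{-x}|\psi(x,iy)|$ is nondecreasing in $x$. If $\rho\in(0,\infty]$ is the smallest modulus of a real zero of $A$, then
\begin{equation}\label{two}
|A(iy)|\ge1\quad(y\in\R),\qquad A(t)A(-t)\le1\quad(0\le t<\rho).
\end{equation}
\end{proposition}
\begin{proof}
Let $(\varphi,\varphi_1,\varphi_2)^T=\Psi(x,-z)$. By \eqref{system}, $\psi\varphi_2-\psi_1\varphi_1+\psi_2\varphi-\psi\varphi$ is constant, and its limit at $-\infty$ is $0$. Using this, we find that $h=\psi\varphi$ satisfies $h'=\psi_1\varphi+\psi\varphi_1$ and $h''=h+3\psi'\varphi'$. Let $z$ be real or imaginary, so that $h$ is real. On the largest interval $(-\infty,a)$ where $h>0$, the function $\chi=h^{1/4}$ satisfies
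\[
\bigl(e^x(e^{-x/2}\chi)'\bigr)'=e^{x/2}\bigl(\chi''-\tfrac14\chi\bigr)
=-\frac3{16}\Bigl(\frac{\psi'}\psi-\frac{\varphi'}\varphi\Bigr)^2e^{x/2}\chi ,
\]
and $e^x(e^{-x/2}\chi)'\to0$ at $-\infty$. For imaginary $z$ the functions $\varphi$ and $\psi$ are complex conjugates, so the right side is nonnegative. Then $e^{-2x}h$ increases from $1$, so $a=\infty$ and $|A(z)|\ge1$.

For real $z=t$, the function $e^{-2x}h$ is nonincreasing on $(-\infty,a)$. Consider the set of $t\in[0,\rho)$ for which $e^{-2x}h>0$ on $[-\infty,\infty]$. It contains $0$ and is open. It is also closed in $[0,\rho)$, because on this set $e^{-2x}h\ge A(t)A(-t)$, and this bound is continuous and positive on $[0,\rho)$. So it is all of $[0,\rho)$, and $A(t)A(-t)\le1$ there.
\end{proof}

Now let $u$ be a shockpeakon profile with $(m_j,s_j)\ne(0,0)$. We number the sites from the right, $x_1>\dots>x_n$. A site is a \emph{peak}, with $d_j=1$, if $s_j=0$, and a \emph{shock}, with $d_j=2$, otherwise. Put $N_0=0$ and $N_j=d_1+\dots+d_j$, and call $N=N_n$ the \emph{weight} of $u$. Define
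\[
\ip{a}{b}=a_1b_3-\tfrac12a_2b_2+a_3b_1,\qquad f(x)=(e^{-x},-2,e^x)^T,
\]
so that $\ip{f(x)}{f(y)}=2\cosh(x-y)-2$. Between the sites $\psi'''=\psi'$. Hence $\psi=\ip{f(x)}{v_j(z)}$ on $(x_{j+1},x_j)$ for some vectors $v_j$, where $x_0=+\infty$, $x_{n+1}=-\infty$ and $v_n=(1,0,0)^T$.

At $x_j$ the functions $u$ and $u'$ jump by $-2s_j$ and $-2m_j$. The continuity of $\psi,\psi_1,\psi_2$ then says that, on crossing $x_j$ from left to right, $(\psi,\psi',\psi'')^T$ is multiplied by
\begin{equation}\label{T}
T_j(z)=\begin{pmatrix}1&0&0\\-2zs_j&1&0\\-2zm_j-2z^2s_j^2&2zs_j&1\end{pmatrix}.
\end{equation}
Equivalently $v_{j-1}=S_j(z)v_j$, where, with $f,f'$ evaluated at $x_j$,
\begin{equation}\label{S}
S_j(z)v=v-(zm_j+z^2s_j^2)\ip fv f+zs_j\bigl(\ip fv f'+\ip{f'}v f\bigr).
\end{equation}
The matrix $S_j(z)$ is symmetric with respect to $\ip\cdot\cdot$. By \eqref{T} it has determinant $1$ and satisfies $S_j(z)S_j(y)=S_j(z+y)$. Therefore
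\begin{equation}\label{group}
\ip{S_j(z)a}{S_j(y)b}=\ip a{S_j(z+y)b}.
\end{equation}

\begin{lemma}\label{degrees}
For $1\le j\le n$,
\begin{equation}\label{deg}
\deg v_j=\deg\ip{f(x_j)}{v_j}=N-N_j ,
\end{equation}
and $\deg v_0=\deg A=N$.
\end{lemma}
\begin{proof}
Equation \eqref{deg} is clear for $j=n$. If it holds for $j$, then by \eqref{S} the vector $v_{j-1}$ has degree $N-N_{j-1}$ and its leading coefficient is a nonzero multiple of $f(x_j)$. Since $\ip{f(x_{j-1})}{f(x_j)}>0$, we get \eqref{deg} for $j-1$ when $j\ge2$. Finally, $A$ is the first component of $v_0$, and the first component of $f(x_1)$ is not zero.
\end{proof}

Write $V=v_0=(A,B,C)^T$. As in \cite{M}, the Weyl functions are
\[
W(z)=-\frac{B(z)}{2zA(z)},\qquad Z(z)=\frac{C(z)}{2zA(z)} .
\]
They vanish at infinity, and they are finite at $0$ because $V(0)=(1,0,0)^T$. Since $\det S_j=1$, the vector $V(z)$ never vanishes, so $A$ is their least common denominator. By \eqref{group} we have $\ip{V(z)}{V(-z)}=0$, a relation known for multipeakons \cite{LS,SZ1}. It can be written as
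\begin{equation}\label{rel}
Z(z)-Z(-z)+zW(z)W(-z)=0 .
\end{equation}

Next we find how these data evolve.

\begin{proposition}\label{time}
Along a solution of \eqref{ODE} with distinct positions,
\begin{equation}\label{Vdot}
\dot V=\begin{pmatrix}0\\B/z-2M_+A\\-M_+B\end{pmatrix}
+z^2\sum_{j=1}^ns_j^3\,S_1\cdots S_{j-1}\bigl(\ip{f'(x_j)}{v_j}f(x_j)-\ip{f(x_j)}{v_j}f'(x_j)\bigr),
\end{equation}
where $M_+=\sum_j(m_j-s_j)e^{x_j}$. In particular $\frac d{dt}\sum_i\lambda_i^{-2}=-4\sum_js_j^3$.
\end{proposition}
\begin{proof}
On $(x_{j+1},x_j)$ write $u=ae^x+be^{-x}$. The second Lax operator $z^{-1}(1-\partial_x^2)+u_x-u\partial_x$ acts there on the coefficients of $e^x,1,e^{-x}$ by the matrix
\[
\mathcal B_j=\begin{pmatrix}0&a&0\\-2b&1/z&2a\\0&-b&0\end{pmatrix}.
\]
Fix a site and put $m=m_j$, $s=s_j$, $c=\overline u(x_j)$, $d=\overline{u_x}(x_j)$. In the moving coordinates $(\psi,\psi',\psi'')(x_j(t)\pm)$, the equations $\dot v=\mathcal B_{j-1}v$ and $\dot v=\mathcal B_jv$ have the matrices
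\[
\mathcal L_\pm=\begin{pmatrix}1/z+d\mp m&\pm s&-1/z\\c\mp s&0&\pm s\\d\mp m&c&-d\pm m\end{pmatrix}.
\]
Multiplying out gives
\[
\mathcal L_+T_j-T_j\mathcal L_-=2zsd\,E_1+4z(md-sc+zs^2d)E_0-2z^2s^3E_2 .
\]
By \eqref{ODE}, the right side equals $\dot T_j-2z^2s^3E_2$. Returning to the coefficient vectors, we obtain
\[
\dot S_jv=(\mathcal B_{j-1}S_j-S_j\mathcal B_j)v+z^2s_j^3\bigl(\ip{f'}vf-\ip fvf'\bigr).
\]
Now differentiate $V=S_1\cdots S_nv_n$. The terms containing $\mathcal B_j$ telescope and $\mathcal B_nv_n=0$, which gives \eqref{Vdot}. Its first component is $\dot A=2z^2\sum_js_j^3+O(z^3)$. Comparing this with $A=\prod_i(1-z/\lambda_i)$ proves the last claim.
\end{proof}

\section{Inverse problem}
We pose the shockpeakon inverse problem as follows. Let $W,Z$ be real rational functions that vanish at infinity, are finite at $0$ and satisfy \eqref{rel}. Decide whether they are the Weyl functions of a profile \eqref{profile}, and if so find it.

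Let $A$ be their least common denominator with $A(0)=1$, and put $N=\deg A$ and $V=A\cdot(1,-2zW,2zZ)^T$. Then $V$ is a polynomial vector of degree $N$ with $V(0)=(1,0,0)^T$ and $\ip{V(z)}{V(-z)}=0$. So $\ip{V(z)}{V(y)}$ is divisible by $z+y$, and we can expand at infinity:
\[
W(z)=\sum_{i\ge0}\frac{\gamma_i}{z^{i+1}},\qquad
Z(z)=\sum_{i\ge0}\frac{\beta_i}{z^{i+1}},\qquad
-\frac{\ip{V(z)}{V(y)}}{(z+y)A(z)A(y)}=\sum_{i,l\ge1}\frac{H_{il}}{z^iy^l}.
\]
The last function equals $2\bigl(zyW(z)W(y)-zZ(z)-yZ(y)\bigr)/(z+y)$. Hence the symmetric matrix $(H_{il})$ is computed from
\[
H_{i1}=2\gamma_i\gamma_0-2\beta_i,\qquad H_{i,l+1}=2\gamma_i\gamma_l-H_{i+1,l}.
\]
For pure peakons, where $W(z)=\int(z-x)^{-1}d\mu(x)$, these numbers are the Cauchy bimoments $2\iint x^iy^l(x+y)^{-1}d\mu(x)\,d\mu(y)$. The present definition involves no division by $\lambda_i+\lambda_j$.

Put $\mathcal H_k=(H_{il})_{i,l=1}^k$, $\Delta_k=\det\mathcal H_k$, $\Delta_0=1$, and
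\[
F_k=\begin{vmatrix}H_{11}&H_{12}&\dots&H_{1k}\\\vdots&\vdots&&\vdots\\H_{k-1,1}&H_{k-1,2}&\dots&H_{k-1,k}\\1&0&\dots&0\end{vmatrix},\qquad
G_k=\begin{vmatrix}H_{11}&H_{12}&\dots&H_{1k}\\\vdots&\vdots&&\vdots\\H_{k-1,1}&H_{k-1,2}&\dots&H_{k-1,k}\\\gamma_0&\gamma_1&\dots&\gamma_{k-1}\end{vmatrix},
\]
with $F_1=1$ and $G_1=\gamma_0$. Let $g_k=(\gamma_0,\dots,\gamma_{k-1})^T$. Whenever they are defined, set
\begin{equation}\label{formulas}
\xi_k=\frac{G_k}{F_k},\qquad M_k=g_k^T\mathcal H_k^{-1}g_k,\qquad M_k^-=(1,0,\dots,0)\,\mathcal H_k^{-1}g_k,
\end{equation}
and let $M_0=M_0^-=0$.

By a \emph{partial factorization of length $j\ge0$} we mean real sites $x_1>\dots>x_j$ with pairs $(m_i,s_i)\neq(0,0)$, such that the polynomial vectors $v_0=V$, $v_i=S_i^{-1}v_{i-1}$ satisfy \eqref{deg} for the indices $1,\dots,j$. Each $v_i$ then has $v_i(0)=(1,0,0)^T$ and, by \eqref{group}, $\ip{v_i(z)}{v_i(-z)}=0$.

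\begin{proposition}\label{schur}
For a partial factorization of length $j$, we have $\Delta_{N_j}\ne0$ and
\begin{equation}\label{sums}
M_{N_j}=\sum_{i\le j}m_i,\qquad M^-_{N_j}=\sum_{i\le j}(m_i+s_i)e^{-x_i}.
\end{equation}
Suppose that $k=N_j+1\le N$. Let $r$ be the leading coefficient of $v_j$ divided by that of $A$. Then $\ip rr=0$, and $(F_k,-2G_k)/\Delta_{k-1}$ consists of the first two components of $r$. Moreover, if we write
\begin{equation}\label{omega}
-\ip r{v_j(y)}/A(y)=\omega y^{-k}+\omega'y^{-k-1}+\cdots,
\end{equation}
then $\Delta_k=\omega\Delta_{k-1}$, and $\omega=0$ implies $(F_{k+1},G_{k+1})=-\omega'(F_k,G_k)$.
\end{proposition}
\begin{proof}
A \emph{jet} $g$ will consist of a number $g(x_i)$ for each of the $j$ sites and a further number $g'(x_i)$ for each shock. Jets form a space of dimension $N_j$, with the nondegenerate symmetric form
\[
b(g,h)=\sum_{i\le j}\Bigl(m_ig(x_i)h(x_i)-s_i\bigl(g'(x_i)h(x_i)+g(x_i)h'(x_i)\bigr)\Bigr).
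\]
Let $\psi(z)$ be the jet with entries $\ip{f(x_i)}{v_i}$ and, at shocks, $\ip{f'(x_i)}{v_i}-zs_i\ip{f(x_i)}{v_i}$. The latter is the mean of the one-sided derivatives. Summing \eqref{S} and \eqref{group} over the sites gives
\begin{align}
V(z)&=v_j(z)-z\,b(f,\psi(z)),\label{id1}\\
\ip{V(z)}{V(y)}&=\ip{v_j(z)}{v_j(y)}-(z+y)\,b(\psi(z),\psi(y)),\label{id2}
\end{align}
where $b(f,\cdot)$ is taken componentwise. By \eqref{deg}, the entries of $\psi(z)$ have the degrees $N-1,\dots,N-N_j$, each exactly once. Hence $\psi(z)/A(z)=\sum_{l\ge1}\Phi_lz^{-l}$, where $\Phi_1,\dots,\Phi_{N_j}$ is a basis of the space of jets.

Let $k=N_j+1$. Divide \eqref{id1} by $zA(z)$ and \eqref{id2} by $-(z+y)A(z)A(y)$. Comparing coefficients, we get
\begin{equation}\label{gram}
(\delta_{l1},-2\gamma_{l-1},2\beta_{l-1})^T=-b(f,\Phi_l)+r_l,\qquad H_{il}=b(\Phi_i,\Phi_l)+\omega_{il}.
\end{equation}
Here $r_l$ and $\omega_{il}$ are the contributions of $v_j$. Since $\deg v_j=N-k+1$, we have $r_l=0$ for $l<k$ and $\omega_{il}=0$ for $\min(i,l)<k$. So $\mathcal H_{N_j}$ is the Gram matrix of a basis and is invertible. Also $b(e^{-x},\Phi_l)=-\delta_{l1}$ and $b(1,\Phi_l)=-\gamma_{l-1}$ for $l\le N_j$. It follows that $M_{N_j}=b(1,1)$ and $M_{N_j}^-=b(e^{-x},1)$, which is \eqref{sums}.

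Now let $k\le N$. The leading coefficient of $\ip{v_j(z)}{v_j(-z)}=0$ gives $\ip rr=0$. Taking the coefficient of $z^{-k}$ in the contributions of $v_j$, we find $r_k=r$ and $\sum_l\omega_{kl}y^{-l}=-\ip r{v_j(y)}/A(y)$.

For $l=k,k+1$, express $\Phi_l$ in the basis $\Phi_1,\dots,\Phi_{k-1}$. In each determinant, subtract from column $l$ the corresponding combination of the first $k-1$ columns. By \eqref{gram}, this replaces $H_{il}$ by $\omega_{il}$, and the border entries $(\delta_{l1},-2\gamma_{l-1})$ by the first two components of $r_l$. The matrices become block triangular. Thus $\Delta_k=\omega\Delta_{k-1}$, and the pairs $(F_k,-2G_k)$ and $(F_{k+1},-2G_{k+1})$ are the first two components of $\Delta_{k-1}r$ and of $\Delta_{k-1}(\omega r_{k+1}-\omega'r)$, respectively.
\end{proof}

\begin{theorem}\label{main}
The functions $W,Z$ are the Weyl functions of a shockpeakon profile if and only if
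\begin{equation}\label{cond}
F_1F_2\cdots F_N\ne0\qquad\text{and}\qquad \xi_1\ge\xi_2\ge\dots\ge\xi_N>0 .
\end{equation}
The profile is then unique and has weight $N$. The distinct values among the $\xi_k$ are $e^{x_1}>\dots>e^{x_n}$. The value $e^{x_j}$ occurs once if $x_j$ is a peak and twice if it is a shock, and $N_j$ is the last index at which it occurs. For $1\le k\le N$, the determinant $\Delta_k$ is nonzero exactly when $k$ is one of the $N_j$, and
\begin{equation}\label{ms}
m_j=M_{N_j}-M_{N_{j-1}},\qquad s_j=e^{x_j}\bigl(M^-_{N_j}-M^-_{N_{j-1}}\bigr)-m_j .
\end{equation}
\end{theorem}
\begin{proof}
Take any partial factorization of length $j$, and let $1\le i\le j$. Apply Proposition~\ref{schur} to its first $i-1$ sites, with $k=N_{i-1}+1$. By \eqref{S} and \eqref{deg}, $r$ is a nonzero multiple of $f(x_i)$. Hence $F_k\ne0$ and $\xi_k=e^{x_i}$. Further, $\ip{f(x_i)}{v_{i-1}}=\ip{f(x_i)}{v_i}$ has degree $N-k+1-d_i$. So at a peak $\omega\ne0$. At a shock $\omega=0\ne\omega'$, which gives $\Delta_k=0$, $F_{k+1}\ne0$ and $\xi_{k+1}=\xi_k$. Thus
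\begin{equation}\label{xi}
F_l\ne0,\quad \xi_l=e^{x_i}\qquad(N_{i-1}<l\le N_i,\ 1\le i\le j).
\end{equation}
By Lemma~\ref{degrees}, a profile with Weyl functions $W,Z$ provides a partial factorization with $N_n=N$. So \eqref{xi} and \eqref{sums} prove the necessity of \eqref{cond}, all the formulas, and uniqueness.

Conversely, assume \eqref{cond}. It suffices to extend by one site any partial factorization with $N_j<N$. Indeed, starting from $j=0$ we then reach $N_j=N$, at which point $v_j$ is the constant $(1,0,0)^T$.

Put $k=N_j+1$ and $\nu=N-N_j=\deg v_j$, and define $x$ by $e^x=\xi_k$. By Proposition~\ref{schur}, the first two components of $r$ are a nonzero multiple of those of $f(x)$. Since $\ip rr=0$, the whole vector $r$ is that multiple of $f(x)$. If $j\ge1$, then $x\le x_j$ by \eqref{cond} and \eqref{xi}, and $x\ne x_j$ because $\ip{f(x_j)}r\ne0$ by \eqref{deg}. We take $x_{j+1}=x$.

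Let $p_l=\ip{f^{(l)}(x)}{v_j}$ for $l=0,1,2$. Then $\deg p_2=\nu$, the degrees of $p_0$ and $p_1$ are less than $\nu$, and $p_0(0)=e^x$. The identity $\ip{v_j(z)}{v_j(-z)}=0$ reads
\begin{equation}\label{null}
p_0(z)p_2(-z)+p_2(z)p_0(-z)=p_1(z)p_1(-z)+p_0(z)p_0(-z).
\end{equation}
By \eqref{T}, removing a site at $x$ with parameters $(m,s)$ replaces $(p_0,p_1,p_2)$ by
\begin{equation}\label{peel}
\bigl(p_0,\ \ p_1+2zsp_0,\ \ p_2-2zsp_1+(2zm-2z^2s^2)p_0\bigr).
\end{equation}

If $\deg p_0=\nu-1$, take $s=0$ and the value $m\ne0$ that cancels the term $z^\nu$. Then \eqref{peel} has degree $\nu-1=\deg p_0$, as required for a peak.

Otherwise $\deg p_0\le\nu-2$. As $p_0\ne0$, we have $\nu\ge2$, so $k+1\le N$. In \eqref{omega} we now have $\omega=0$, and $F_{k+1}\ne0$ forces $\omega'\ne0$. This means that $\deg p_0=\nu-2$. Let $a_l$ be the coefficient of $z^{\nu-2+l}$ in $p_l$, so that $a_0a_2\ne0$. The coefficient of $z^{2\nu-2}$ in \eqref{null} gives $a_1^2+2a_0a_2=0$, whence $a_1\ne0$. Take $s=-a_1/(2a_0)$. The second entry of \eqref{peel} then has degree at most $\nu-2$. In the third entry the coefficient of $z^\nu$ is $a_2+a_1^2/(2a_0)=0$, and we choose $m$ to cancel the term $z^{\nu-1}$. Then \eqref{peel} has degree $\nu-2=\deg p_0$, as required for a shock.
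\end{proof}

In particular, the Weyl functions of multipeakons with masses of arbitrary signs are exactly those for which \eqref{cond} holds with strict inequalities.

\begin{example}
For $N=2$ we have $H_{12}=\gamma_1^2$, $\xi_1=\gamma_0$ and $\xi_2=2\beta_1/\gamma_1-\gamma_0$. So \eqref{cond} becomes $\gamma_1\ne0$ and $\gamma_0/2<\beta_1/\gamma_1\le\gamma_0$. In the case of equality the profile is a single shockpeakon, with
\[
x_1=\ln\gamma_0,\qquad m_1=\frac{\gamma_0(\gamma_1^2-\gamma_0\gamma_2)}{\gamma_1^3},\qquad s_1=-\frac{\gamma_0}{\gamma_1}.
\]
Unlike for pure peakons, both Weyl functions are needed. The antipeakon $-e^{-|x|}$ and the shock $-\sgn(x)e^{-|x|}$ both have $W=1/(z+1)$, while $2Z$ is $1/(z+1)$ for the first and $(z-2)/(z^2-1)$ for the second.
\end{example}

\begin{remark}
Without shocks, \eqref{Vdot} reduces to the known evolution $\dot W=(W+M_+)/z$, $\dot Z=M_+W$ with $M_+=\dot\gamma_0$ \cite{LS,SZ1}. Therefore
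\[
\gamma_i(t)=\sum_{A(\lambda)=0}\operatorname*{Res}_{z=\lambda}z^ie^{t/z}W(z;0),\qquad
\beta_i(t)=\beta_i(0)+\int_0^t\dot\gamma_0(\tau)\gamma_i(\tau)\,d\tau .
\]
Inserting these exponential polynomials into \eqref{formulas} and \eqref{ms} gives every peakon--antipeakon solution in closed form up to its first collision, whatever the multiplicities and resonances.
\end{remark}

\section{Profiles with finite spectrum}
We now show that Theorem~\ref{main} covers every profile in $\mathcal X$ with finitely many eigenvalues. We use a standard consequence of the Phragm\'en--Lindel\"of principle \cite{Boas}: an entire function of zero exponential type that is $O(|z|^N)$ on a line is a polynomial of degree at most $N$.

\begin{theorem}\label{finite}
A function $u\in\mathcal X$ has exactly $N<\infty$ eigenvalues if and only if it is a shockpeakon profile of weight $N$. Every nonzero $u\in\mathcal X$ has a real eigenvalue.
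\end{theorem}
\begin{proof}
A profile of weight $N$ has $N$ eigenvalues by Lemma~\ref{degrees}. Conversely, let $A$ have $N$ zeros. By Lemma~\ref{jost} and Hadamard's theorem, $A$ is a polynomial of degree $N$. Proposition~\ref{ineq} gives $e^{-x}|\psi(x,iy)|\le|A(iy)|$, so $\psi(x,\cdot)$ is a polynomial of some degree $d(x)\le N$. The same proposition shows that $d(x)$ is nondecreasing. Apart from finitely many points, $\R$ is therefore a finite union of open intervals on which $d(x)$ is constant.

On such an interval write $\psi=\sum_{l\le d}a_l(x)z^l$, where $a_d$ has no zeros and $a_{-1}=0$. The Taylor coefficients of $\psi,\psi_1,\psi_2$ in $z$ are locally absolutely continuous in $x$. The coefficient of $z^{d+1}$ in $\psi_1=\psi'-zu\psi$ is $-ua_d$. Hence $u$, after a change on a null set, is locally absolutely continuous, and then so are all the $a_l'$. The second formula in \eqref{quasi} now holds almost everywhere, and its coefficient of $z^{d+1}$ is
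\[
ua_d'-u'a_d-\tfrac12u^2a_{d-1}.
\]
Hence $u'$, and then $\psi''$, are locally absolutely continuous as well. So \eqref{Lax} holds almost everywhere, and its coefficient of $z^{d+1}$ gives $(u-u'')a_d=0$. Thus $u$ is a combination of $e^x$ and $e^{-x}$ on each interval. Being integrable, it has the form \eqref{profile}, and its weight is $N$ by Lemma~\ref{degrees}.

If $u$ has no real eigenvalue, then $0<A(t)A(-t)\le1$ on $\R$ by \eqref{two}. So $A(z)A(-z)$ is constant. Then $N=0$ and $u=0$.
\end{proof}

\section{Inverse eigenvalue problem}
It remains to ask which spectra occur. Let $\mathcal C$ be the closure, for locally uniform convergence, of the set of characteristic polynomials of multipeakons. We show that \eqref{two} describes $\mathcal C$ completely. The first lemma uses the Lie saturation technique of control theory \cite{JK}.

\begin{lemma}\label{generate}
Let $a,c$ be real odd polynomials, and let $r$ be a polynomial that is nonnegative on $\R$. Then
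\begin{equation}\label{block}
\bigl(1-z^2r(z^2)\bigr)^2-a(z)^2+c(z)\in\mathcal C .
\end{equation}
If $a,c$ have bounded degree and depend continuously on a parameter in a compact set $\Theta$, then the approximating characteristic polynomials can be taken continuous on $\Theta$, with convergence uniform on $\Theta$. Moreover, $\mathcal C$ is closed under products and under $z\mapsto-z$, and it contains $e^c$.
\end{lemma}
\begin{proof}
A \emph{word} is a finite product of factors $\exp(\alpha zE_0)$, with real $\alpha\in C(\Theta)$, and $\exp(\ell D)$, with $\ell>0$. Its length is the sum of the $\ell$'s. By \eqref{T}, a word $T$ of length $\ell$ is the transfer matrix of $(\psi,\psi',\psi'')^T$ across a multipeakon, whose characteristic polynomial is $\frac12e^{-\ell}(0,1,1)T\mathbf 1$.

Let $\mathcal S$ be the set of limits of words with lengths tending to zero, the limits being uniform on $\Theta$ and locally uniform in $z$. It is a closed semigroup. By a diagonal argument, it does not grow if its own elements are allowed as factors of length zero. Let $\mathcal V$ be the $C(\Theta)$-module of odd polynomials $g$, with real coefficients in $C(\Theta)$, such that $\exp(\alpha gE_0)\in\mathcal S$ for all real $\alpha\in C(\Theta)$. It contains $z$. Matrix multiplication gives
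\begin{align}
e^{-qE_0}e^{\ell D}e^{qE_0}&=\exp\bigl(\ell(D+qE_1)\bigr),\label{c1}\\
e^{-qE_1}e^{\ell D}e^{qE_1}&=\exp\bigl(\ell(U(q)+qE_0)\bigr),\label{c2}
\end{align}
where $U(q)=D+q\diag(1,-2,1)-\frac32q^2E_2-q^3E_0$.

Let $g\in\mathcal V$. Taking $q=g/\ell$ in \eqref{c1} and letting $\ell\to0$, we get $\exp(gE_1)\in\mathcal S$. Taking $q=\ell^{-1/3}g$ in \eqref{c2}, we then get $\exp(-g^3E_0)\in\mathcal S$. Since $g$ can be replaced by $-\alpha^{1/3}g$, it follows that $g^3\in\mathcal V$. The identity $6z^2g=(z+g)^3-(z-g)^3-2g^3$ now shows that $\mathcal V$ contains all odd polynomials.

By \eqref{c2} and the Lie product formula, for odd $q$ the matrix $\exp\bigl(\ell(U(q)+q^3E_0)\bigr)$ is a limit of products of elements of $\mathcal S$ and of factors $e^{\ell'D}$ of total length $\ell$. Taking $q=\ell^{-1/2}g$ and $\ell\to0$ gives $\exp(-\frac32g^2E_2)\in\mathcal S$.

Put $p=-z^2r(z^2)$. Since $r$ is a sum of two squares, $-p$ is a sum of two squares of odd polynomials, so $\exp(2pE_2)\in\mathcal S$. We have $[E_1,E_2]=-2E_0$, and $E_0$ commutes with $E_1$ and $E_2$. Therefore
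\[
T=\exp(2cE_0+2aE_1+2pE_2)=e^{(2c+4ap)E_0}e^{2aE_1}e^{2pE_2}\in\mathcal S .
\]
As $\frac12(0,1,1)T\mathbf 1=(1+p)^2-a^2+c$, this proves \eqref{block} together with the statement about parameters.

Translating a multipeakon by $\ell$ conjugates $S_1\cdots S_n$ by $\diag(e^{-\ell},1,e^\ell)$, so the first row tends to $(A,0,0)$ as $\ell\to+\infty$. Placing one multipeakon far to the right of another thus multiplies their characteristic polynomials in the limit. Changing the signs of the masses replaces $z$ by $-z$. Finally, $e^c=\lim_{j\to\infty}(1+c/j)^j$.
\end{proof}

For an even real entire function $Q$ with $Q(0)=1$, define $r_Q$ by $Q(z)=1-z^2r_Q(z^2)$.

\begin{lemma}\label{balance}
Let $0<\rho<\sigma\le R$. Let $P$ be a real entire function with $P(0)=1$, positive on $[-\rho,\rho)$ and negative on $(\rho,\sigma]$. Put $\Gamma(z)=P(z)P(-z)$ and assume that $r_\Gamma>0$ on $[-R^2,\rho^2]$. Then there is a real odd polynomial $g$ such that the even part $Q$ of $Pe^g$ satisfies $r_Q>0$ on $[-R^2,\sigma^2]$ and $Q(\sigma)<0$.
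\end{lemma}
\begin{proof}
Let $Q_\kappa(z)=\frac12\bigl(P(z)e^{\kappa z}+P(-z)e^{-\kappa z}\bigr)$. Then $(1-Q_\kappa(z))/z^2$ is a real entire function of $\kappa$ and $w=z^2$. It suffices to find a real continuous $\kappa(w)$ on $[-R^2,\sigma^2]$ that makes this function positive and makes $Q_\kappa$ negative at $w=\sigma^2$. By the Weierstrass theorem we may then replace $\kappa$ by a polynomial and take $g=z\kappa(z^2)$.

The function $P$ has no zeros on the cross $\{z:-R^2\le z^2<\rho^2\}$. With the branch $\log P(0)=0$, the quotient
\[
\kappa_0=\frac{\log P(-z)-\log P(z)}{2z}
\]
is a real continuous function of $w$ there, and it tends to $+\infty$ as $w\uparrow\rho^2$. For a large constant $K$, put $\kappa=\min(\kappa_0,K)$ for $w<\rho^2$ and $\kappa=K$ for $w\ge\rho^2$. We choose $K$ so large that $\kappa=\kappa_0$ for $w\le\rho^2/4$, that $P(-t)e^{-Kt}<1$ on $[\rho/2,\sigma]$, and that $Q_K(\sigma)<0$.

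Where $\kappa=\kappa_0$, we have $Q_\kappa=\sqrt\Gamma$, so $(1-Q_\kappa)/w=r_\Gamma/(1+\sqrt\Gamma)>0$. Elsewhere $\kappa=K$ and $w=t^2$ with $t>\rho/2$. There $P(t)e^{Kt}$ is at most $P(t)e^{\kappa_0t}=\sqrt{\Gamma(t)}<1$ if $t<\rho$, and at most $0$ if $t\ge\rho$. Hence $Q_K(t)<1$.
\end{proof}

\begin{theorem}\label{closure}
An entire function $A$ belongs to $\mathcal C$ if and only if it is real, $A(0)=1$, and it satisfies the two inequalities \eqref{two}.
\end{theorem}
\begin{proof}
Necessity follows from Proposition~\ref{ineq}. For the second inequality, note that if the limit has no zeros on $[-t,t]$, then neither do the approximating polynomials from some point on.

For sufficiency we first make some arbitrarily small changes to $A$. If $\rho=\infty$, multiply $A$ by $1-z/\rho'$ with $\rho'$ large. Otherwise we may assume that $A(\rho)=0$, and we multiply $A$ by $(1-z/\rho')/(1-z/\rho)$ with $\rho'$ slightly less than $\rho$. In both cases \eqref{two} persists with $\rho'$ in place of $\rho$, and $\rho'$ is a simple zero. Next multiply by $e^{-\varepsilon z^2}$ with small $\varepsilon>0$. The new $A$ satisfies the hypotheses of Lemma~\ref{balance} with $\rho'$, some $\sigma>\rho'$, and every $R>2\sigma$.

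Fix such an $R$. By the lemma, $Ae^g=Q+c$, where $c$ is odd, $Q$ is even, $r_Q>0$ on $[-R^2,\sigma^2]$ and $Q(\sigma)<0$. Since $e^{-g}\in\mathcal C$ and $R$ is arbitrarily large, it suffices to approximate $Q+c$ uniformly on $|z|\le R/2$ by elements of $\mathcal C$.

Replace $r_Q(w)$ by a Taylor polynomial of high degree plus $(2w/R^2)^{2j}$, with $j$ then chosen large. The change is small for $|w|\le R^2/4$. The result has even degree and positive leading coefficient, and it is positive on $(-\infty,\sigma^2]$. After a further small perturbation, we may thus assume that $Q$ is a polynomial with simple zeros, that $r_Q>0$ on $(-\infty,\sigma^2]$, and that $Q(\sigma)<0$. In particular $Q$ has no imaginary zeros.

Let $\tau<\sigma$ be the smallest positive zero of $Q$. Let $P$ be the real polynomial with $P(0)=1$ whose zeros are $\tau$ and those zeros of $Q$ in the left half-plane that differ from $-\tau$. Then $P(z)P(-z)=Q(z)$, and $P$ is positive on $[-\tau,\tau)$ and negative on $(\tau,\infty)$. Apply Lemma~\ref{balance} again, with $(\tau,R)$ in place of $(\rho,\sigma)$. It gives an odd $g_1$ such that $Pe^{g_1}=1-z^2r(z^2)+a(z)$, with $a$ odd and $r>0$ on $[-R^2,R^2]$. Multiplying the values at $z$ and $-z$, we obtain
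\[
Q+c=\bigl(1-z^2r(z^2)\bigr)^2-a^2+c .
\]
Finally, replace $a$ and $c$ by Taylor polynomials, and $r$ by a Taylor polynomial plus $(2w/R^2)^{2j}$. For large $j$ the latter is positive on all of $\R$, so \eqref{block} applies.
\end{proof}

For three peakons a triple eigenvalue is impossible \cite{SZ1}. With enough peakons, every pattern of multiplicities and resonances occurs exactly.

\begin{corollary}\label{any}
A finite multiset of complex numbers is contained in the spectrum of some multipeakon if and only if it does not meet the imaginary axis.
\end{corollary}
\begin{proof}
The condition is necessary by \eqref{two}. Conversely, enlarge the multiset to the zero set of $\Pi(z)=P(z)P(-z)$, where $P$ is a real polynomial of degree $d$ with all its zeros in the open right half-plane. There is a unique polynomial $a_0$ of degree less than $2d$ with $a_0\equiv1$ modulo $P(z)$ and $a_0\equiv-1$ modulo $P(-z)$. By uniqueness it is real and odd. Consider the map
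\[
(a,c)\longmapsto 1-a^2+c\pmod\Pi
\]
on pairs of real odd polynomials of degree less than $2d$. Its source and target have dimension $2d$, and it vanishes at $(a_0,0)$. Its derivative there is $(\delta a,\delta c)\mapsto-2a_0\,\delta a+\delta c$. This is injective, because reduction modulo the even polynomial $\Pi$ preserves parity and $a_0$ is invertible modulo $\Pi$. So the map has Brouwer degree $\pm1$ over $0$ on a small closed ball $\Theta$ around $(a_0,0)$.

By Lemma~\ref{generate} with $r=0$, the map is a uniform limit on $\Theta$ of continuous maps $\theta\mapsto A_\theta\bmod\Pi$, where each $A_\theta$ is the characteristic polynomial of a multipeakon. A sufficiently close approximation has a zero, and there $\Pi$ divides $A_\theta$.
\end{proof}

\section{Conclusions}
The inverse problem proposed in \cite{M} has an explicit solution, with a complete description of the admissible data, and it accounts for all profiles of finite spectrum in $L^1\cap BV$. It does not by itself integrate the system \eqref{ODE} when shocks are present: by Proposition~\ref{time}, entropy shocks move the eigenvalues, and \eqref{Vdot} is then a nonlinear equation for the spectral data. Theorem~\ref{closure} describes the possible spectra up to limits. Their exact description for a fixed weight $N$ remains an open problem.

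\end{document}
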